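\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{loop}}
\newtheorem*{introB}{Theorem \ref{looped}}
\newtheorem*{introC}{Theorem \ref{base}}
\newtheorem*{introD}{Theorem \ref{fiber}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{warning}{Warning}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}

\title{Slant products and spectral sequences in string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meier constructed Gysin morphisms of Serre spectral sequences in generalized homology. He deduced that the spectral sequences of $\Omega^nM\to L^nM\to M$ and of a looped fiber bundle are multiplicative for the Chas--Sullivan product. We give a short proof of these results without geometric cycles or transversality. The cap product with a Thom class is a diagonal followed by a slant product. The diagonal is a map of fibrations, and the slant product lowers the skeletal filtration by the codimension $d$ because a Thom pair has no cells below dimension $d$.
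\end{abstract}

\maketitle

\section{Introduction}

Fix a multiplicative homology theory $h_*$ and an $h_*$--oriented manifold $M$ of dimension $d$, and put $L^nM=\Map(S^n,M)$. The Chas--Sullivan product \cite{CS,CJ} is a pairing
\[h_p(L^nM)\otimes h_q(L^nM)\to h_{p+q-d}(L^nM).\]
For ordinary homology and $n=1$, Cohen, Jones and Yan \cite{CJY} showed how to compute it with the Serre spectral sequence. Meier \cite{Meier} extended this to generalized homology, and we give a new proof of his main results. Write $\EE(\xi)$ for the Serre spectral sequence of a fibration $\xi$, and $[(a,b)]$ for a shift of bidegrees.

\begin{introA}
The spectral sequence $\EE(\Omega^nM\to L^nM\to M)[(d,0)]$ is multiplicative and converges to the Chas--Sullivan product. On $E^2$ the product is the intersection product of $M$ with coefficients in the Pontryagin rings $\hh_*(\Omega^nM)$.
\end{introA}

\begin{introB}
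For a fiber bundle $M\to N\to O$ of $h_*$--oriented manifolds with $\dim M=m$ and $\dim O=o$, the spectral sequence $\EE(L^nM\to L^nN\to L^nO)[(o,m)]$ is multiplicative and converges to the Chas--Sullivan product of $N$. On $E^2$ the product is the Chas--Sullivan product of $O$ with coefficients in $\hh_{*+m}(L^nM)$.
\end{introB}

The substance of both lies in two theorems on Gysin morphisms. We prove them for the oriented embeddings of section \ref{gysin}. These include all closed submanifolds of finite codimension with $h_*$--oriented normal bundle, in finite-dimensional or Hilbert manifolds.

\begin{introC}[Intersection on the base]
For a fibration $\xi$ over $B$, an oriented embedding $A\subset B$ of codimension $d$ gives a morphism $\EE(\xi)\to\EE(\xi|_A)$ of bidegree $(-d,0)$. It is the Gysin morphism of the bases on $E^2$ and converges to that of the total spaces.
\end{introC}

\begin{introD}[Intersection in the fiber]
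Let $\xi'\subset\xi$ be an open subfibration and $\xi_0\subset\xi$ a fiberwise oriented embedding of codimension $d$, meeting in a subfibration $\xi_0'$. They give a morphism $\EE(\xi,\xi')\to\EE(\xi_0,\xi_0')$ of bidegree $(0,-d)$. It is induced by the Gysin morphisms of the fibers on $E^2$ and converges to that of the total spaces.
\end{introD}

A Gysin morphism consists of maps of pairs, an excision and one slant product. So it suffices to decide where the extra factor in the slant product, the Thom pair, should go. If it is put into the fiber, the filtration is preserved. If it is put into the base, the filtration drops by $d$ (Lemma \ref{slant}). In both cases the maps on $E^2$ and on the abutment are the Gysin morphisms by their very definition.

The proof in \cite{Meier} uses Jakob's geometric homology, transversality in Hilbert manifolds, transverse triangulations, a comparison of three constructions of the Gysin morphism, and finite-dimensional approximations of mapping spaces. None of these is needed here, and neither is a manifold structure on $L^nM$.

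The closest earlier argument is that of \cite[section 2]{CJY}, from which we take the plan of treating everything but the Thom isomorphism by naturality. There the drop in filtration comes from the Alexander--Whitney formula and a Thom cochain vanishing on degenerate simplices. That argument, also used in \cite{KS,LB,Ts}, is confined to ordinary homology, and Lemma \ref{slant} replaces it. The lemma is an instance of the familiar principle that products respect skeletal filtrations; our contribution is to observe that this instance suffices. Prieto \cite{Prieto} proved an analogue of Theorem \ref{fiber} for the transfer, and the language of homology theories over a base goes back to Dold. The passage from Gysin morphisms to products, including the splitting into a base step and a fiber step, follows Le Borgne \cite{LB} and Meier. Umkehr maps can also be treated by duality for parametrized spectra \cite{CK,Lah}, which we do not use.

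Sections \ref{prelim} and \ref{cs} recall standard definitions and fix signs. The Gysin morphisms of spectral sequences are constructed in section \ref{intersect} and the products in section \ref{mult}.

\section{Preliminaries}\label{prelim}

The theory $h_*$ is represented by a homotopy commutative ring spectrum and is evaluated on CW-approximations. Commutativity plays no role in section \ref{intersect}. We put $h_0=h_0(pt)$. Manifolds are smooth and without boundary, but need not be compact. Fibrations are Hurewicz fibrations.

\subsection{Slant products}

A class $u\in h^d(T,T')$ defines a slant product
\[/u\colon h_k\bigl((X,X')\times(T,T')\bigr)\to h_{k-d}(X,X'),\]
natural in $(X,X')$ and in $(T,T',u)$; see \cite[Chapter 13]{Sw}. We choose signs so that it commutes with the connecting homomorphisms of $(X,X')$ and satisfies
\begin{equation}\label{eval}
(x\times t)/u=x\cdot\langle t,u\rangle .
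\end{equation}
For open sets $X',X''\subset X$ and $u\in h^d(X,X'')$, the cap product is
\[h_k(X,X'\cup X'')\to h_{k-d}(X,X'),\qquad x\cap u=(\Delta_*x)/u.\]

The same definitions apply to ordinary homology with coefficients in a graded local system of $h_0$--modules and a class in $H^d(T,T';h_0)$. There \eqref{eval} defines the slant product on cellular chains. We write coefficients to the right of chains and use the Koszul rule, so that moving a class of degree $d$ past a coefficient of degree $q$ gives $(-1)^{dq}$.

A $(d-1)$--connected pair $(T,T')$ may be replaced by a CW-pair whose $(d-1)$--skeleton lies in $T'$. Each $d$--cell $t$ then defines a class in $h_d(T,T')$, and $t\mapsto\langle t,u\rangle$ is a cellular cocycle. Its class $\bar u\in H^d(T,T';h_0)$ is natural in $(T,T',u)$.

This applies to the \emph{Thom pair} $(U,U-A)$ of a vector bundle $U\to A$ of rank $d$, which is $(d-1)$--connected because $(\mathbb R^d,\mathbb R^d-0)$ is. If $u$ is a Thom class, restriction to the fibers shows that $\bar u$ is the ordinary Thom class of the induced $h_0$--orientation.

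\subsection{Gysin morphisms}\label{gysin}

An \emph{oriented embedding} of codimension $d$ is a closed subspace $\iota\colon X_0\subset X$ of a metrizable space which has a tubular neighborhood, together with a Thom class $u\in h^d(X,X-X_0)$. A tubular neighborhood is an open neighborhood homeomorphic, relative to $X_0$, to a vector bundle of rank $d$ over $X_0$.

Closed submanifolds with $h_*$--oriented normal bundle of rank $d$ are examples, also in Hilbert manifolds \cite[IV.5]{Lang}. So is the preimage of an oriented embedding under a fiber bundle with metrizable total space. Indeed, by homotopy invariance of bundles, the part over the tubular neighborhood is pulled back from $X_0$.

Let $X'\subset X$ be open and put $X_0'=X'\cap X_0$. For open sets $U\supset X_0$ and $U'\subset U$ with $U'\cap X_0=X_0'$, consider
\begin{equation}\label{cap}
\begin{split}
h_k(X,X')&\to h_k\bigl(X,X'\cup(X-X_0)\bigr)\\
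&\cong h_k\bigl(U,U'\cup(U-X_0)\bigr)\xrightarrow{\cap u}h_{k-d}(U,U').
\end{split}
\end{equation}
These maps are compatible with shrinking $(U,U')$. Every such pair contains a pair of open disk bundles of variable radius over $(X_0,X_0')$. Hence there is a unique class $\iota^!x\in h_{k-d}(X_0,X_0')$ whose image in every $h_{k-d}(U,U')$ is the image of $x$ under \eqref{cap}. This defines the \emph{Gysin morphism}; compare \cite[VIII.10]{Dold}. In particular, for \emph{any} retraction $r\colon U\to X_0$ and $U'=r^{-1}(X_0')$, the map $\iota^!$ is \eqref{cap} followed by $r_*$. With $\bar u$ in place of $u$ we get the Gysin morphism for local coefficients.

By this characterization, the usual identities for cap products give the usual rules, with or without local coefficients.
\begin{enumerate}
\item[(G1)] Gysin morphisms commute with $f_*$ if $f$ pulls one oriented embedding, with its Thom class, back to the other.
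\item[(G2)] For oriented embeddings $\kappa$, $\iota$ and $\iota\kappa$, we have $(\iota\kappa)^!=\kappa^!\iota^!$ if the normal bundle of $\iota\kappa$ is oriented as $\nu_\kappa\oplus\nu_\iota$.
\item[(G3)] $(\id\times\iota)^!(y\times x)=y\times\iota^!x$ and $(\iota\times\id)^!(x\times y)=(-1)^{d|y|}\iota^!x\times y$.
\end{enumerate}
This is the Thom class description of \cite[section 2.3]{Meier}. The description by intersections results from applying (G1) to a cycle transverse to $X_0$.

\section{The Chas--Sullivan product}\label{cs}

Let $M$ be $h_*$--oriented of dimension $d$, and identify the normal bundle of its diagonal with $TM$ by $(v,w)\mapsto w-v$. For metrizable fiber bundles $X$ and $Y$ over $M$, the inclusion $\iota\colon X\times_MY\subset X\times Y$ is an oriented embedding. Put
\begin{equation}\label{odot}
x\odot y=(-1)^{d(|y|-d)}\,\iota^!(x\times y)\in h_*(X\times_MY).
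\end{equation}
By (G1), this pairing is natural for maps over $M$. It is also associative. By (G2) and (G3) both bracketings are computed by the Gysin morphism of the triple diagonal, with its two normal summands $TM$ in opposite orders. Thus
\[\iota^!\bigl(\iota^!(x\times y)\times z\bigr)=(-1)^{d|z|+d}\,\iota^!\bigl(x\times\iota^!(y\times z)\bigr),\]
and the signs in \eqref{odot} cancel this one.

Give $L^nM$ the compact-open topology. Evaluation at the base point is a fiber bundle $\ev\colon L^nM\to M$. It is trivialized by composing with a family of diffeomorphisms moving a given point to all nearby points. The pinch map $S^n\to S^n\vee S^n$ induces $\gamma\colon L^nM\times_ML^nM\to L^nM$, which is associative up to homotopy over $M$. The \emph{Chas--Sullivan product} is $\gamma_*(x\odot y)$, and it is therefore associative.

Now let $X=L^nM$, or let $X=M$ and $\gamma=\id$. A \emph{local system of rings} on $X$ is a graded local system $\GG$ of $h_0$--modules with bilinear pairings $\GG_\alpha\otimes\GG_\beta\to\GG_{\gamma(\alpha,\beta)}$. These must form a map of local systems on $X\times_MX$ and be associative up to transport along the associativity homotopy of $\gamma$. Applying \eqref{odot}, these pairings and $\gamma_*$ gives an associative product on $H_{*+d}(X;\GG)$. It is the Chas--Sullivan product with coefficients in $\GG$ if $X=L^nM$, and the intersection product with coefficients in $\GG$ if $X=M$.

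\begin{warning}
The sign in \eqref{odot} is Dold's \cite[VIII.13]{Dold} and is left out in \cite{Meier}. To pass to that convention, leave it out on all pages as well. The Leibniz rule then holds with unshifted degrees.
\end{warning}

\section{Spectral sequences}

\subsection{Preliminaries}

Let $\xi=(F\to E\xrightarrow{\pi}B)$ be a fibration and $\xi'=(F'\to E'\to B)$ an open subfibration, possibly empty. For a pair $(K,L)$ with a map $K\to B$, put
\begin{equation}\label{theory}
k_*(K,L)=h_*(E_K,E_L\cup E'_K),
\end{equation}
where subscripts denote pullbacks. This is a homology theory on CW-pairs over $B$. The skeleta of a CW-approximation of a pair $(B,B')$ give an exact couple. Its $E^1$--term is the cellular chain complex with coefficients in the local system $\hh_*(F,F')$, and it yields the Serre spectral sequence
\[E^2_{pq}=H_p\bigl(B,B';\hh_q(F,F')\bigr)\Longrightarrow k_{p+q}(B,B').\]
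We write $\EE(\xi,\xi')$ if $B'$ is empty and $\EE(\xi|_{(B,B')})$ if $\xi'$ is empty. A \emph{morphism} is defined from $E^2$ on, and includes a compatible filtered map of the abutments. We use three standard facts; see \cite[Chapter XIII]{Wh} and \cite[Chapter 15]{Sw}.
\begin{enumerate}
\item[(S1)] A map of fibrations over a map of pairs induces a morphism, given by the induced maps on $E^2$ and on the abutment. It is invertible if it is so on $E^2$.
\item[(S2)] The cross product is a pairing $\EE(\xi)\otimes\EE(\eta)\to\EE(\xi\times\eta)$ satisfying the Leibniz rule. For product cells, it is the cellular cross product on $E^1$.
\item[(S3)] A natural transformation of degree $-d$ between two theories \eqref{theory} over $B$ which commutes with connecting homomorphisms induces a morphism of bidegree $(0,-d)$. Its values on points form a map of local systems, and this map induces the morphism on $E^1$ and $E^2$.
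\end{enumerate}
The last fact holds because the exact couple, the fiber transport and the identification of $E^1$ involve only induced maps and connecting homomorphisms.

\subsection{Intersecting on the base and in the fiber}\label{intersect}

\subsubsection{Intersecting on the base}

Write $\xi\times(T,T')$ for the fibration $E\times T\to B\times T$, taken relative to $B\times T'$.

\begin{lemma}\label{slant}
Let $(T,T')$ be $(d-1)$--connected and $u\in h^d(T,T')$. There is a morphism $\EE(\xi\times(T,T'))\to\EE(\xi)$ of bidegree $(-d,0)$ which is $/\bar u$ on $E^2$ and $/u$ on the abutment.
\end{lemma}

\begin{proof}
We may assume that $B$ is a CW-complex and $(T,T')$ a CW-pair with $T^{(d-1)}\subset T'$. Let $E^{(i)}$ be the part of $E$ over the $i$--skeleton. The source is defined by the filtration
\[Y_p=E\times T'\ \cup\bigcup_{i+j=p}E^{(i)}\times T^{(j)}.\]
Since $T^{(d-1)}\subset T'$, we have
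\[Y_p\subset Z_p:=E\times T'\ \cup\ E^{(p-d)}\times T.\]
For $-1\le s\le p$, inclusion, excision and the slant product give
\begin{align*}
h_*(Y_p,Y_s)\to h_*(Z_p,Z_s)&\cong h_*\bigl((E^{(p-d)},E^{(s-d)})\times(T,T')\bigr)\\
&\xrightarrow{/u}h_{*-d}(E^{(p-d)},E^{(s-d)}).
\end{align*}
These maps commute with inclusions and connecting homomorphisms. So they form a map of exact couples, which is $/u$ on the abutment.

By (S2), the $p$--th column of $E^1$ is generated by the products $x\times t$, where $x\in h_*(E^{(i)},E^{(i-1)})$, $t$ is a $j$--cell outside $T'$, and $i+j=p$. If $j>d$, then $x\times t$ is carried by $E^{(i)}\times T\subset Z_{p-1}$ and maps to zero. If $j=d$, it maps to $x\cdot\langle t,u\rangle$ by \eqref{eval}. This is the cellular slant product with the cocycle defining $\bar u$.
\end{proof}

\begin{thm}[Intersecting on the base]\label{base}
Let $\xi$ be a fibration over $B$ and $A\subset B$ an oriented embedding of codimension $d$. There is a morphism $s_B\colon\EE(\xi)\to\EE(\xi|_A)$ of bidegree $(-d,0)$. On $E^2$ it is the Gysin morphism $H_p(B;\hh_q(F))\to H_{p-d}(A;\hh_q(F))$, and it converges to the Gysin morphism $h_*(E)\to h_{*-d}(E_A)$.
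\end{thm}

As usual, the last map is formed from \eqref{cap} with the class $\pi^*u$ and the neighborhood $E_U\simeq E_A$, where $U$ is a tubular neighborhood of $A$.

\begin{proof}
The map $\delta\colon E_U\to E_U\times U$, $e\mapsto(e,\pi(e))$, covers the diagonal of $U$ and is the identity on fibers. Let $s_B$ be the composite
\begin{align*}
\EE(\xi)&\to\EE(\xi|_{(B,B-A)})\xleftarrow{\cong}\EE(\xi|_{(U,U-A)})\\
&\xrightarrow{\delta_*}\EE\bigl(\xi|_U\times(U,U-A)\bigr)\xrightarrow{/u}\EE(\xi|_U)\xleftarrow{\cong}\EE(\xi|_A).
\end{align*}
The fourth arrow comes from Lemma \ref{slant} and the others from (S1). The backward arrows are isomorphisms on $E^2$ by excision and homotopy invariance. The third and fourth arrows compose to $\cap\,\bar u$ on $E^2$ and to $\cap\,\pi^*u$ on the abutment. In both places, the whole composite is thus the definition of the Gysin morphism.
\end{proof}

\begin{remark}
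The morphism $s_B$ is canonical, since its maps on $E^2$ and on the abutment are. For any CW-structures on $A$ and $B$ it extends to $E^1$, as it does in \cite[Theorem 4.1]{Meier} for special triangulations. This only requires a cellular chain map inducing the Gysin morphism. There is such a map on singular chains, and singular and cellular chains with local coefficients are chain homotopy equivalent.
\end{remark}

\subsubsection{Intersecting in the fiber}

We call a subfibration $\xi_0=(F_0\to E_0\to B)$ of $\xi$ a \emph{fiberwise oriented embedding} if $E_0\subset E$ is an oriented embedding, and so is each $F_0\subset F$ with the restricted Thom class. A closed smooth subbundle of a bundle of Hilbert manifolds, with $h_*$--oriented normal bundle of finite rank, is an example.

\begin{thm}[Intersecting in the fiber]\label{fiber}
Let $\xi_0\subset\xi$ be a fiberwise oriented embedding of codimension $d$. Let $\xi'\subset\xi$ be an open subfibration such that $\xi_0'=\xi'\cap\xi_0$ is a fibration. There is a morphism $s_F\colon\EE(\xi,\xi')\to\EE(\xi_0,\xi_0')$ of bidegree $(0,-d)$, defined already on $E^1$. The Gysin morphisms of the fibers form a map of local systems $\hh_q(F,F')\to\hh_{q-d}(F_0,F_0')$, which induces $s_F$ on $E^2$. Moreover, $s_F$ converges to the Gysin morphism $h_*(E,E')\to h_{*-d}(E_0,E_0')$.
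\end{thm}

\begin{proof}
Let $r_0\colon U\to E_0$ be a tubular neighborhood. The homotopy $(e,t)\mapsto\pi(te)$ from $\pi r_0$ to $\pi|_U$ is stationary on $E_0$. As $E_0\subset U$ is a closed cofibration, it lifts through $E_0\to B$ to a homotopy of $r_0$ which is stationary on $E_0$. The end of the lift is a retraction $r\colon U\to E_0$ over $B$. Put $U'=r^{-1}(E_0')$ and consider
\begin{align*}
(E,E')\to\bigl(E,E'\cup(E-E_0)\bigr)&\leftarrow\bigl(U,U'\cup(U-E_0)\bigr)\\
&\xrightarrow{(r,\id)}(E_0,E_0')\times(U,U-E_0).
\end{align*}
These are maps of open pairs over $B$, where the last pair maps to $B$ through its first factor.

For a map $K\to B$ and an open subset $L\subset K$, form the groups \eqref{theory} for each of the four pairs. The backward arrow induces an isomorphism by excision. Following the resulting composite with $/u$, we get
\[h_*(E_K,E_L\cup E'_K)\to h_{*-d}\bigl((E_0)_K,(E_0)_L\cup(E_0')_K\bigr).\]
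Every step is natural in $(K,L)$ and commutes with connecting homomorphisms. This covers CW-pairs too, since $(K,L)$ may be replaced by the equivalent open pair $(K\cup L\times[0,1],L\times(0,1])$. So (S3) gives $s_F$. For $K$ a point and for $K=B$, the displayed map is \eqref{cap} followed by $r_*$. It is therefore the Gysin morphism of the fiber and of the total space, respectively.
\end{proof}

\subsection{Multiplicative structures}\label{mult}

Put $E[(a,b)]^r_{pq}=E^r_{p+a,q+b}$. A spectral sequence is \emph{multiplicative} if its pages carry associative products, each inducing the next, for which the differentials are derivations. It converges to a product on the abutment if that product respects the filtration and induces the product of $E^\infty$. Associativity need only be checked on $E^2$. Below, $|y|$ is the unshifted total degree.

\begin{thm}\label{loop}
For an $h_*$--oriented manifold $M$ of dimension $d$, the spectral sequence $\EE(\Omega^nM\to L^nM\to M)[(d,0)]$ is multiplicative and converges to the Chas--Sullivan product on $h_{*+d}(L^nM)$. The product on $E^2=H_{*+d}(M;\hh_*(\Omega^nM))$ is the intersection product with coefficients in the local system of Pontryagin rings.
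\end{thm}

\begin{proof}
Call the fibration $\xi$. Theorem \ref{base} for the diagonal $M\subset M\times M$ gives a pairing
\[\EE(\xi)\otimes\EE(\xi)\xrightarrow{\times}\EE(\xi\times\xi)\xrightarrow{s_B}\EE\bigl((\xi\times\xi)|_M\bigr)\xrightarrow{\gamma_*}\EE(\xi).\]
Multiply its value on $x\otimes y$ by $(-1)^{d(|y|-d)}$. This turns the Leibniz rule of (S2) into the Leibniz rule for the shifted degrees. On the abutment we obtain $\gamma_*(x\odot y)$. On $E^2$ we obtain \eqref{odot} for $X=Y=M$, followed by the cross product and $\gamma_*$ on the coefficients. These two compose to the Pontryagin product. So the product on $E^2$ is as stated, and it is associative by section \ref{cs}.
\end{proof}

Now let $M\to N\xrightarrow{\pi}O$ be a fiber bundle of $h_*$--oriented manifolds, with $\dim M=m$ and $\dim O=o$. The splitting $TN=\pi^*TO\oplus V$ orients the vertical tangent bundle $V$, and the fibers are understood to carry this orientation.

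The map $L^nN\to L^nO$ is a fibration. Its fiber over $\alpha$ is the space $\Gamma_\alpha$ of lifts of $\alpha$, which is $L^nM$ for constant $\alpha$. The symbol $\hh_{*+m}(L^nM)$ stands for the local system $\alpha\mapsto h_{*+m}(\Gamma_\alpha)$. Evaluation makes $\Gamma_\alpha$ a fiber bundle over $M=\pi^{-1}(\ev\alpha)$, as in section \ref{cs}, using flows of vertical vector fields on $N$. For $\ev\alpha=\ev\beta$ we thus have the Chas--Sullivan pairing
\begin{equation}\label{coeff}
h_{*+m}(\Gamma_\alpha)\otimes h_{*+m}(\Gamma_\beta)\to h_{*+m}(\Gamma_{\gamma(\alpha,\beta)}),\qquad a\otimes b\mapsto\gamma_*(a\odot b).
\end{equation}

\begin{thm}\label{looped}
The spectral sequence $\EE(L^nM\to L^nN\to L^nO)[(o,m)]$ is multiplicative and converges to the Chas--Sullivan product on $h_{*+m+o}(L^nN)$. The pairings \eqref{coeff} make $\hh_{*+m}(L^nM)$ a local system of rings. The product on $E^2=H_{*+o}(L^nO;\hh_{*+m}(L^nM))$ is the Chas--Sullivan product with these coefficients.
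\end{thm}

\begin{proof}
Call the fibration $\xi$, put $A=L^nO\times_OL^nO$, and consider
\[L^nN\times_NL^nN\xrightarrow{\kappa}L^nN\times_OL^nN\xrightarrow{\iota}L^nN\times L^nN.\]
These are the preimages under $\ev\times\ev$ of $N\subset N\times_ON\subset N\times N$. So they are oriented embeddings, with normal bundles pulled back from $V$ and $TO$. The middle space is the total space of $(\xi\times\xi)|_A$. The left one is the total space of the fibration $\eta=\Map(S^n\vee S^n,\pi)$ over $A$. Over $(\alpha,\beta)$, the map $\kappa$ is the oriented embedding $\Gamma_\alpha\times_M\Gamma_\beta\subset\Gamma_\alpha\times\Gamma_\beta$. Hence Theorems \ref{base} and \ref{fiber} give a pairing
\[\EE(\xi)\otimes\EE(\xi)\xrightarrow{\times}\EE(\xi\times\xi)\xrightarrow{s_B}\EE\bigl((\xi\times\xi)|_A\bigr)\xrightarrow{s_F}\EE(\eta)\xrightarrow{\gamma_*}\EE(\xi).\]
Multiply its value on $x\otimes y$ by $(-1)^\epsilon$, where $\epsilon=mo+(m+o)(|y|-m-o)$. The shifted Leibniz rule follows as before. By (G2) we have $(\iota\kappa)^!=(-1)^{mo}\kappa^!\iota^!$, so the pairing converges to the Chas--Sullivan product of $N$.

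By Theorem \ref{fiber}, the pairings \eqref{coeff} form a map of local systems. They are associative up to transport, because $\odot$ is natural and associative and the associativity homotopy of $L^nN$ covers that of $L^nO$.

On $E^2$, the four arrows apply the cross product, the Gysin morphism and $\gamma_*$ once in the base and once in the coefficients. For factors of unshifted bidegrees $(p,q)$ and $(p',q')$, the Koszul rule adds $qp'+o(q+q')$ to the exponent $\epsilon$, and
\[\epsilon+qp'+o(q+q')\equiv(q-m)(p'-o)+o(p'-o)+m(q'-m)\pmod 2.\]
The terms on the right are the Koszul sign for the shifted degrees and the signs in \eqref{odot} for $O$ and for $M$. So the product on $E^2$ is as stated, and it is associative by section \ref{cs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{CJ} R.~L.~Cohen and J.~D.~S.~Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. 324 (2002), 773--798.

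\bibitem{CJY} R.~L.~Cohen, J.~D.~S.~Jones and J.~Yan, \emph{The loop homology algebra of spheres and projective spaces}, Progr. Math. 215, Birkh\"auser (2004), 77--92.

\bibitem{CK} R.~L.~Cohen and J.~R.~Klein, \emph{Umkehr maps}, arXiv:0711.0540.

\bibitem{Dold} A.~Dold, \emph{Lectures on algebraic topology}, Springer (1972).

\bibitem{KS} S.~Kallel and P.~Salvatore, \emph{Rational maps and string topology}, arXiv:math/0309137.

\bibitem{Lah} A.~Lahtinen, \emph{A theory of twisted umkehr maps}, arXiv:2603.23776.

\bibitem{Lang} S.~Lang, \emph{Fundamentals of differential geometry}, Springer (1999).

\bibitem{LB} J.-F.~Le Borgne, \emph{String spectral sequences}, arXiv:math/0409597.

\bibitem{Meier} L.~Meier, \emph{Spectral sequences in string topology}, arXiv:1001.4906.

\bibitem{Prieto} C.~Prieto, \emph{Transfer and the spectral sequence of a fibration}, Trans. Amer. Math. Soc. 271 (1982), 133--142.

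\bibitem{Sw} R.~M.~Switzer, \emph{Algebraic topology: homotopy and homology}, Springer (1975).

\bibitem{Ts} M.~Tsutaya, \emph{Coincidence Reidemeister trace and its generalization}, arXiv:1606.07363.

\bibitem{Wh} G.~W.~Whitehead, \emph{Elements of homotopy theory}, Springer (1978).

\end{thebibliography}

\end{document}
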